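# Nonextensive Bose-Einstein condensation with quantum group invariance across all momenta

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve a nonextensive Bose gas whose operator algebra, hamiltonian and equilibrium state respect one quantum group $SU_Q(M)$ acting on all momenta. For $Q^2=e^{\gamma/V}$ and every Tsallis index $0<q\le1$ we derive the thermodynamic limit without approximation. The particle distribution is not of the Bose-Einstein form. The critical temperature is higher than the standard one, by a factor that grows exponentially with the density. A positive rest energy, however small, splits the condensate among the $M$ lowest momentum levels.

## I. Introduction

Nonextensive statistical mechanics [1] starts from the entropy

$$S_q=\frac{k}{1-q}\left(\mathrm{Tr}\,\hat\rho^{\,q}-1\right) \tag{1}$$

and takes averages with the normalized weight $\hat\rho^q/\mathrm{Tr}\hat\rho^q$ [2]. Quantum groups deform a different ingredient, the symmetry of the operator algebra. Ubriaco [3] used the covariant oscillators of Pusz and Woronowicz [4] to define an $SU_Q(2)$ Bose gas and reported $1\le T_c/T_c^{BE}\le2.55$. In that gas operators of different momenta commute, a relation that a common quantum group transformation does not preserve. Shifts of $T_c$ have also been found for noncovariant deformed oscillators [5] and from approximate Tsallis distributions [6].

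In Ref. [7] Ubriaco combined the two deformations. He obtained an ordinary Bose gas at a rescaled temperature, with

$$\frac{T_c}{T_c^{BE}}=\frac{1-q}{q|\ln q|},\qquad q=\tfrac12,\tfrac23,\tfrac34,\dots \tag{2}$$

This ratio is at most $1/\ln2$. The construction ties the quantum group parameter to $q$ and lets it vary with momentum and temperature. As noted there, the relations between different momenta are still not covariant.

Here we remove these restrictions. Algebras that are covariant between modes are known, as braided chains of Heisenberg algebras [8] and as quantum matrix algebras [9]. We know of no solution of their statistical mechanics, and that solution is our contribution. The hamiltonian is the quadratic invariant of such an algebra, and differs from the one in Ref. [7]. At density $n$, with $x=\gamma n/M$, we prove that

$$\frac{2\,(e^{3x/2}-1)}{3x}<\left(\frac{T_c}{T_c^{BE}}\right)^{3/2}<\frac{e^{x/2}(e^{x}-1)}{x}. \tag{3}$$

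The lower bound exceeds one and is unbounded in $x$. The two bounds differ by a factor smaller than $3/2$.

Section II gives the operators, the exact spectrum and the density matrix. Section III derives the particle distribution, the critical temperature and the structure of the condensate. Section IV contains our conclusions.

## II. Quantum group invariant density matrix

### A. Covariant operators

Consider particles of mass $m$ with $M$ internal states in a periodic cube of volume $V$, with $\epsilon_\kappa=\hbar^2\kappa^2/2m$. Relations between modes require an order $\prec$ on the momenta. We order them by decreasing energy, breaking ties arbitrarily, so that $\kappa=0$ is last. Let $Q>1$ and $\{l\}=(Q^{2l}-1)/(Q^2-1)$.

Let $W=\mathbb C^M$. On $W\otimes W$ define $R|\alpha\alpha\rangle=Q|\alpha\alpha\rangle$ and, for $\alpha<\alpha'$,

$$R|\alpha\alpha'\rangle=|\alpha'\alpha\rangle+(Q-Q^{-1})|\alpha\alpha'\rangle,\qquad R|\alpha'\alpha\rangle=|\alpha\alpha'\rangle .$$

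Its copies $R_i$, acting on factors $i,i+1$, are self-adjoint. They obey the braid relations and $R_i^2=1+(Q-Q^{-1})R_i$.

Let $S^l\subset W^{\otimes l}$ consist of the symmetric vectors, those with $R_i\psi=Q\psi$ for all $i$. The Fock space $\mathcal F$ is the direct sum, over occupation numbers, of the ordered products $\bigotimes_\kappa S^{N_\kappa}$. Each summand is a subspace of $W^{\otimes N}$ in which the momentum $\kappa$ occupies a block of $N_\kappa$ consecutive positions.

Put $\sigma_j=R_1R_2\cdots R_{j-1}$. If block $\kappa$ starts at position $j$, define

$$\Omega_\kappa\psi=\sum_\alpha|\alpha\rangle\otimes\Omega_{\kappa,\alpha}\psi=\{N_\kappa\}^{1/2}\sigma_j\psi . \tag{4}$$

The braid relations give

$$R_{i+1}\sigma_j=\sigma_jR_i\quad(i\le j-2),\qquad R_i\sigma_j=\sigma_jR_i\quad(i>j), \tag{5}$$

so $\Omega_\kappa$ maps $\mathcal F$ into $W\otimes\mathcal F$. Denote adjoints by a bar, and set $\Omega_\kappa^{(2)}=1\otimes\Omega_\kappa$ and $X_\kappa=\overline\Omega^{(2)}_\kappa R_1\Omega^{(2)}_\kappa$. Then

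$$R_1\Omega^{(2)}_\kappa\Omega_\kappa=Q\,\Omega^{(2)}_\kappa\Omega_\kappa,\qquad \Omega^{(2)}_\kappa\Omega_{\kappa'}=R_1\Omega^{(2)}_{\kappa'}\Omega_\kappa\quad(\kappa\prec\kappa'), \tag{6}$$

$$\Omega_\kappa\overline\Omega_{\kappa'}=\overline\Omega^{(2)}_{\kappa'}R_1\Omega^{(2)}_\kappa\quad(\kappa\ne\kappa'), \tag{7}$$

$$\Omega_\kappa\overline\Omega_\kappa=1+QX_\kappa+(Q-Q^{-1})\sum_{\kappa'\prec\kappa}X_{\kappa'} . \tag{8}$$

Equations (6) follow from $(R_2\cdots R_j)\sigma_{j'}=\sigma_{j'}\sigma_j$ for $j<j'$, a consequence of (5).

For (7), take $\kappa\prec\kappa'$; the other case is the adjoint. The vector $\sigma_j^\dagger\phi$ is symmetric in every block except $\kappa$, and $\sigma_{j'}^\dagger\psi$ in every block except $\kappa'$. The block symmetrizers therefore drop out of their scalar product, and (7) reduces to $\sigma_j\sigma_{j'}^\dagger=\sigma_{j'}^\dagger R_2\cdots R_j$. This again follows from (5).

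For (8), let the block hold $l$ particles before creation. On vectors symmetric in those positions, the symmetrizer of the enlarged block has the quadratic form $(1+Q\{l\}R_j)/\{l+1\}$. So the left side of (8) has the quadratic form $\sigma_j\sigma_j^\dagger+Q\{l\}\Theta_j$, where

$$\Theta_i=\sigma_iR_i\sigma_i^\dagger=R_i\cdots R_2R_1R_2\cdots R_i,\qquad \sigma_j\sigma_j^\dagger=1+(Q-Q^{-1})\sum_{i<j}\Theta_i .$$

Since $\Theta_{i+1}=R_{i+1}\Theta_iR_{i+1}$, the forms $\Theta_i$ of a block $\kappa'$ starting at $j'$ add up to $\{N_{\kappa'}\}\Theta_{j'}=X_{\kappa'}$. This proves (8).

For one momentum, (6) and (8) are the oscillator relations of Refs. [3,7]. Up to conventions, the full set is the algebra studied for $Q<1$ in Ref. [9].

Let $\mathsf T$ be the unitary quantum matrix of $SU_Q(M)$, with $R\mathsf T_2\mathsf T_1=\mathsf T_2\mathsf T_1R$. The unitary $\mathcal U=\mathsf T_N\cdots\mathsf T_1$ commutes with all $R_i$, so (4) gives

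$$\mathcal U^\dagger\Omega_{\kappa,\alpha}\,\mathcal U=\sum_{\alpha'}\mathsf T_{\alpha\alpha'}\Omega_{\kappa,\alpha'} .$$

The same $\mathsf T$ acts on every momentum. Hence all of (6)–(8) are covariant.

### B. Hamiltonian and spectrum

We take the invariant hamiltonian

$$\hat H=\sum_\kappa(\epsilon_\kappa+\Delta)\sum_\alpha\overline\Omega_{\kappa,\alpha}\Omega_{\kappa,\alpha}, \tag{9}$$

where $\Delta\ge0$ is a rest energy. To diagonalize it we use two standard facts [10,11].

- The irreducible modules $V_\lambda$ in $W^{\otimes l}$ are labelled by Young diagrams with at most $M$ rows. Their dimensions and tensor product rules are the classical ones.
- The Jucys-Murphy elements $J_i=\sigma_i^\dagger\sigma_i$ commute. The sum $J_1+\dots+J_l$ is central in the algebra generated by $R_1,\dots,R_{l-1}$, and equals $\sum_{(i,j)\in\lambda}Q^{2(j-i)}$ on each copy of $V_\lambda$.

By (4), the operator $\sum_\alpha\overline\Omega_{\kappa,\alpha}\Omega_{\kappa,\alpha}$ has the quadratic form $\{N_\kappa\}J_j$. Since $J_{i+1}=R_iJ_iR_i$, it equals the sum of the $J_i$ over the block.

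By Pieri's rule, each block adds to the diagram $N_\kappa$ boxes, no two in one column. Label them with $\kappa$. The multiplets are then indexed by semistandard tableaux $\tau$ with $N$ boxes and at most $M$ rows. Their entries are momenta, increasing weakly along rows and strictly down columns in the order $\prec$. A tableau of shape $\lambda$ carries one copy of $V_\lambda$, with energy

$$E(\tau)=\sum_{(i,j)\in\lambda}\left(\epsilon_{\tau(i,j)}+\Delta\right)Q^{2(j-i)} . \tag{10}$$

### C. Density matrix

We work at fixed $N$. For the state to be invariant as well, we use the quantum trace [10]

$$\mathrm{Tr}_QA=\mathrm{Tr}(K^{\otimes N}A),\qquad K=\mathrm{diag}(Q^{2\alpha-M-1}).$$

It is unchanged under $A\to\mathcal U^\dagger A\,\mathcal U$, and it is a positive trace on invariant operators. It gives $V_\lambda$ a weight $d_\lambda$ with

$$1\le\dim V_\lambda\le d_\lambda\le Q^{(M-1)N}(N+1)^{M^2}. \tag{11}$$

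For an invariant $\hat\rho\ge0$ with $\mathrm{Tr}_Q\hat\rho=1$, put $c=\mathrm{Tr}_Q\hat\rho^q$, $P=\hat\rho^q/c$, $\langle A\rangle_q=\mathrm{Tr}_QPA$ and $U_q=\langle\hat H\rangle_q$. Let $T=1/k\beta$ be the physical temperature of Ref. [12]; our $\beta$ is the $\beta^*$ of Ref. [7]. For $0<q<1$ an *equilibrium state* is a maximizer of

$$\Psi=\frac{\ln c}{1-q}-\beta U_q ,$$

which is $-\beta$ times the free energy of Ref. [12]. Such a state maximizes $S_q$ at its own value of $U_q$. For $q=1$ we take $P=e^{-\beta\hat H}/Z(\beta)$, where $Z(\beta)=\mathrm{Tr}_Qe^{-\beta\hat H}$.

Below, $C$ denotes constants independent of $V$. The next lemma is a quantitative form of the expected agreement of Tsallis and Gibbs ensembles at equal physical temperature [13].

**Lemma 1.** *For $0<q<1$ equilibrium states exist, and each has the form*

$$\hat\rho\propto\left[1-(1-q)\beta(\hat H-U_q)\right]_+^{1/(1-q)} . \tag{12}$$

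*If $Z(\beta/2)\le e^{CV}Z(\beta)$, then $P\le CVe^{-\beta\hat H}/Z(\beta)$.*

*Proof.* Let $r=1/(1-q)$, $L_r(E)=\mathrm{Tr}_Q(E-\hat H)_+^r$ and $G(E)=e^{-\beta E}L_r(E)$. We have $\|P\|_{1/q}=1/c$, and $r$ is conjugate to $1/q$. Hölder's inequality gives

$$E-U_q\le c^{-1}L_r(E)^{1/r}.$$

Choosing $E=U_q+r/\beta$, we find

$$\Psi\le\ln G(E)+r-r\ln(r/\beta),$$

with equality exactly when $P\propto(E-\hat H)_+^{r-1}$.

The function $G$ is continuously differentiable and vanishes at $0$ and $\infty$. At a global maximum $rL_{r-1}=\beta L_r$, so this $P$ does satisfy $U_q=E-r/\beta$. The equilibrium states therefore correspond to the global maxima of $G$, which proves (12).

Next,

$$\int_0^\infty G\,dE=\Gamma(r+1)\beta^{-r-1}Z(\beta),\qquad G(E)\le Ce^{-\beta E/2}Z(\beta/2).$$

At least half of the integral thus comes from $E\le CV$, and $\max G\ge Z(\beta)/CV$. Since $y_+^{r-1}\le Ce^{\beta y}$, we obtain $P\le Ce^{-\beta\hat H}/\max G$. ∎

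## III. Particle distribution and critical temperature

We now take $Q^2=e^{\gamma/V}$ with $\gamma>0$, and let $V\to\infty$ with $N/V\to n>0$. Section III D explains this scaling. Let $D(\epsilon)=2\pi(2m)^{3/2}h^{-3}\epsilon^{1/2}$ and consider the equations

$$w'(\epsilon)=\beta e^{\gamma t(\epsilon)},\qquad t(\epsilon)=\int_\epsilon^\infty\frac{D(\epsilon')\,d\epsilon'}{e^{w(\epsilon')}-1}, \tag{13}$$

$$w_0\equiv w(0)\ge0,\qquad n_0\equiv n-Mt(0)\ge0,\qquad w_0n_0=0 . \tag{14}$$

**Theorem.** *Equations (13) and (14) have a unique solution. For every $M\ge1$, $\Delta\ge0$ and $0<q\le1$, and any equilibrium states, the following hold.*

1. *The particle distribution is $M/(e^{w(\epsilon)}-1)$, in the sense that for each $\epsilon>0$*
$$V^{-1}\sum_{\epsilon_\kappa>\epsilon}\langle N_\kappa\rangle_q\to Mt(\epsilon).$$
2. *There is a temperature $T_c$, independent of $q$ and $\Delta$, such that $n_0>0$ exactly when $T<T_c$. It satisfies (3), where $T_c^{BE}$ refers to the ideal gas with the same $n$ and $M$.*
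3. *If $\Delta=0$, then $\langle N_0\rangle_q/V\to n_0$. If $\Delta>0$, then $\langle N_0\rangle_q/V\to n_0/M$. The rest of the condensate then lies in the next $M-1$ modes and those degenerate with them.*

The function $w$ is strictly concave. The distribution is therefore not a Bose-Einstein distribution at any temperature and chemical potential.

### A. The critical temperature

Introduce

$$u=\beta\epsilon,\qquad \varphi=\gamma t,\qquad a=\gamma\,(2\pi mkT)^{3/2}/h^3,$$

together with $g(u)=2\sqrt{u/\pi}$ and $b(w)=1/(e^w-1)$. Equations (13) become

$$\frac{dw}{du}=e^\varphi,\qquad\frac{d\varphi}{du}=-a\,g(u)\,b(w),\qquad\varphi(\infty)=0 . \tag{15}$$

Fix $w_0\ge0$. Given a continuous $\varphi\ge0$, the first equation defines $w\ge w_0+u$, and the second defines a new $\varphi$. The derivative of the new function is bounded in modulus by the integrable function $a\,g(u)b(u)$. Schauder's theorem therefore gives a solution.

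For the differences of two solutions with the same $a$,

$$\frac{d}{du}(\delta w\,\delta\varphi)=\delta\varphi\,\delta(e^\varphi)-a\,g\,\delta w\,\delta b\ge0 .$$

The product vanishes at infinity, so $\delta w(0)\delta\varphi(0)<0$ unless the solutions coincide. Hence the solution is unique for each $w_0$, and $\Phi(a,w_0)=\varphi(0)$ decreases strictly with $w_0$. Compactness and uniqueness make $\Phi$ continuous, and $\Phi\to0$ as $w_0\to\infty$.

Conditions (14) now select exactly one solution. If $\Phi(a,0)\le x$, then $w_0=0$. Otherwise $w_0$ is fixed by $\Phi(a,w_0)=x$. In particular, $n_0>0$ exactly when $\Phi(a,0)<x$.

The function $\Phi(a,0)$ increases strictly with $a$. Suppose instead that $a_1<a_2$ and $\varphi_1(0)\ge\varphi_2(0)$. Since $w_i\sim e^{\varphi_i(0)}u$ near zero, $\varphi_1-\varphi_2$ initially increases. While it is positive we have $w_1>w_2$, so by (15) it keeps increasing. This contradicts $\varphi_i(\infty)=0$.

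For $w_0=0$, regard $y=e^\varphi$ as a function of $w$. It decreases from $Y=e^{\Phi(a,0)}$ to $1$, and

$$\frac{dy}{dw}=-a\,g(u)\,b(w),\qquad\frac wY<u=\int_0^w\frac{dw'}{y(w')}<\frac w{y(w)} .$$

Insert each bound on $u$ and integrate, using $\int_0^\infty g(w)b(w)\,dw=\zeta(3/2)$. This yields

$$\tfrac23\left(Y^{3/2}-1\right)<a\,\zeta(3/2)<Y^{1/2}(Y-1). \tag{16}$$

Thus $\Phi(a,0)$ runs from $0$ to $\infty$, and $\Phi(a_c,0)=x$ defines a unique $T_c$. The ideal gas condenses at $a\,\zeta(3/2)=x$, and $a\propto T^{3/2}$. Setting $Y=e^x$ in (16) gives (3) and proves part 2.

### B. The thermodynamic limit

We linearize the energy about the solution of (13). The reduction of a free energy to a problem on Young diagrams is familiar from mean-field spin models [14].

Let $N_{\kappa i}$ count the entries $\kappa$ in row $i$. A tableau is determined by its shape and the $N_{\kappa i}$ with $\kappa\ne0$. Since $Q^N$ is bounded, (11) gives, for any $y_\kappa>0$,

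$$\sum_\tau d_\lambda\,e^{-\sum_{\kappa\neq0}y_\kappa N_\kappa}\le V^C\prod_{\kappa\ne0}(1-e^{-y_\kappa})^{-M}. \tag{17}$$

For large $V$, all factors $Q^{2(j-i)}$ lie between $1/2$ and $C$. Hence $Z(\beta/2)\le e^{CV}$ by (17), while the one-row tableau filled with zeros gives $Z(\beta)\ge e^{-CV}$. So Lemma 1 applies. These bounds also let us discard tableaux with $E>CV$, whose Gibbs probability is at most $e^{-V}$ for large $C$.

Call a set of tableaux *negligible* if its Gibbs probability is at most $\exp(-V^\theta)$ for some $\theta>0$ and all large $V$. Write $X\simeq X_0$ if $|X-X_0|>\delta$ is negligible for every $\delta>0$. By Lemma 1, for bounded $X$ this implies $\langle X\rangle_q\to X_0$ for all $0<q\le1$.

Let $Vt_i(\epsilon)$ count the boxes of row $i$ with $\epsilon_\kappa>\epsilon$. They form an initial segment of the row. Put $s_i=\lambda_i/V$ and $F(t)=(e^{\gamma t}-1)/\gamma$. Summing (10) along the rows gives, for $E\le CV$,

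$$E=V\sum_i\left[\int_0^\infty F(t_i)\,d\epsilon+\Delta F(s_i)\right]+O(1).$$

Define $B(s,t)=F(s)-F(t)-F'(t)(s-t)$. On the bounded range concerned,

$$\tfrac\gamma2(s-t)^2\le B(s,t)\le C(s-t)^2 .$$

Expand $F(t_i)$ about $t(\epsilon)$ and $F(s_i)$ about $\bar s=N/MV$. Since $\beta F'(t)=w'$, we obtain

$$\beta E=VA+\sum_{\kappa\ne0}\left[w(\epsilon_\kappa)-w_0\right]N_\kappa+VI(\tau)+o(V), \tag{18}$$

uniformly in $\tau$, where

$$A=\beta M\int_0^\infty[F(t)-tF'(t)]\,d\epsilon+\beta\Delta MF(n/M),$$

$$I(\tau)=\beta\sum_i\left[\int_0^\infty B(t_i,t)\,d\epsilon+\Delta B(s_i,\bar s)\right]\ge0 .$$

We claim that

$$\lim V^{-1}\ln Z(\beta)=\psi\equiv-A+w_0n-M\int_0^\infty D\,\ln(1-e^{-w})\,d\epsilon . \tag{19}$$

*Upper bound.* Use (17), (18) and $\sum_{\kappa\neq0}N_\kappa\le N$. For every $\delta\ge0$, the tableaux with $I\ge\delta$ have total weight at most

$$\exp[V(\psi-\delta)+o(V)]. \tag{20}$$

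*Lower bound.* Fix $\eta>0$. Consider tableaux $\tau'$ of any size, with at most $M$ rows and entries of energy $\epsilon_\kappa>\eta$. Give a tableau of shape $\nu$ the probability

$$\Xi_\eta^{-1}\dim V_\nu\;e^{-\sum w(\epsilon_\kappa)N_\kappa},\qquad\Xi_\eta=\prod_{\epsilon_\kappa>\eta}\left(1-e^{-w(\epsilon_\kappa)}\right)^{-M}.$$

This is normalized because $\dim S^l=\binom{l+M-1}{M-1}$. It is at most $(1+|\nu|)^{M^2}$ times the law under which the $N_{\kappa i}$ are independent geometric variables of mean $b(w(\epsilon_\kappa))$.

Under the independent law, Chernoff's bound applies because $w\ge\beta\epsilon\ge\beta\eta$. Outside an exponentially small probability, $t_i(\epsilon)$ is close to $t(\epsilon)$ at each fixed $\epsilon\ge\eta$, and $\int t_i\,d\epsilon\le C$. By the Cauchy-Schwarz inequality the polynomial factor does not affect this. The $t_i$ are monotone, so with probability tending to one

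$$\sup_{\epsilon\ge\eta}|t_i-t|=o(1),\qquad\int_\eta^\infty(t_i-t)^2d\epsilon=o(1).$$

Since $t(\eta)<t(0)\le n/M$, each such $\tau'$ fits inside the diagram with $N$ boxes whose $M$ rows differ in length by at most one. Let $\kappa^{(1)}\prec\dots\prec\kappa^{(M)}=0$ be the last $M$ modes. Fill the empty boxes of row $i$ with $\kappa^{(i)}$, and call this the *row filling*. The result is semistandard and determines $\tau'$.

The added entries have $\epsilon_\kappa=O(V^{-2/3})$, so they contribute $o(V)$ to the sum in (18). Moreover $I\le C\eta+o(1)$, with $C$ independent of $\eta$. Therefore

$$\ln Z(\beta)\ge\ln\Xi_\eta+V\left[-A+w_0Mt(\eta)-C\eta\right]-o(V).$$

Divide by $V$, let $V\to\infty$ and then $\eta\to0$. Since $w_0Mt(0)=w_0n$ by (14), this proves (19).

Equations (19) and (20) show that $I\simeq0$. As the $t_i$ are monotone and $t$ is continuous,

$$t_i(\epsilon)\simeq t(\epsilon)\quad(\epsilon>0),\qquad s_i\simeq n/M\quad\text{if }\Delta>0 . \tag{21}$$

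This proves part 1.

### C. The condensate

The free energy cannot distinguish the zero mode from other low modes, so part 3 needs a finer estimate. At most $CV\eta^{3/2}$ nonzero modes have $\epsilon_\kappa\le\eta$. Using $-\ln(1-e^{-y})\le Cy^{-1/8}$, we get

$$-\sum_{0<\epsilon_\kappa\le2\eta}\ln\left(1-e^{-\beta\epsilon_\kappa/4}\right)\le CV\eta^{11/8}. \tag{22}$$

Let $\eta_V=V^{-1/2}\le\eta\le\eta_0$, with $\eta_0$ small and fixed. Condition on the shape $\lambda$ and on the subtableau of entries with $\epsilon_\kappa>2\eta$. This fixes $d_\lambda$ and the term proportional to $\Delta$.

The row filling of the remaining boxes costs at most $CV^{1/3}$. A filling with more than $V\eta^{1/4}$ entries in $(\eta,2\eta]$ has $\sum\epsilon_\kappa N_\kappa>V\eta^{5/4}$ over those boxes, and costs at least half of that sum. Counting fillings by rows and using (22), we bound the conditional probability of such fillings by

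$$\exp\left(CV^{1/3}+CV\eta^{11/8}-\tfrac14\beta V\eta^{5/4}\right)\le\exp\left(-\tfrac18\beta V^{3/8}\right).$$

Now sum over the shells $\eta=2^l\eta_V$. Outside a negligible set, at most $CV\eta_0^{1/4}$ entries have energy in $(\eta_V,\eta_0]$. Since $\eta_0$ is arbitrarily small, (21) gives

$$t_i(\eta_V)\simeq t(0). \tag{23}$$

Thus the modes with $\epsilon_\kappa\le\eta_V$ carry the density $n_0$. This settles part 3 when $n_0=0$, so assume $n_0>0$.

There are at most $CV^{1/4}$ such modes. Condition on the subtableau of all other entries, and call its shape $\nu$. It has at most $(N+1)^{CV^{1/4}}=e^{o(V^{1/3})}$ completions. Hence the completions that exceed a reference completion in energy by a fixed multiple of $V^{1/3}$ are negligible. All $\epsilon_\kappa$ are integer multiples of $\epsilon_*=h^2/(2mV^{2/3})$.

If $\Delta=0$, take as reference the completion that appends zeros to the first row, at no cost. A completion with more than $\delta V$ nonzero entries costs at least $\delta V\epsilon_*/2$. Therefore $N_0/V\simeq n_0$.

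If $\Delta>0$, condition also on $\lambda$ and take the row filling as reference. By (21) and (23), all but $o(V)$ of the remaining boxes lie in the columns $\nu_1<j\le\lambda_M$. There are $Vn_0/M+o(V)$ such columns, and each contains $M$ distinct modes.

The sum of the levels in one of these columns is at least $S=\sum_i\epsilon_{\kappa^{(i)}}$. It is at least $S+\epsilon_*$ unless the column contains precisely the $M$ lowest levels, counted with multiplicity. Apart from the fixed term in $\Delta$, the reference costs

$$S\sum_jQ^{2j}+o(V^{1/3}),$$

where the sum runs over these columns. A filling with more than $\delta V$ exceptional columns costs at least

$$S\sum_jQ^{2j}+\tfrac12\delta V\epsilon_*-o(V^{1/3}),$$

so such fillings are negligible. All but $o(V)$ of the columns therefore contain the zero mode once, together with the next $M-1$ levels. Thus $N_0/V\simeq n_0/M$, and the theorem is proved. ∎

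### D. Fixed $Q$, and the earlier formula

Suppose that $Q>1$ is held fixed and $\Delta=0$. Then $Z(\beta)\ge1$ and $Z(\beta/2)\le e^{CV}$ still hold, so Lemma 1 applies and $E>CV$ is negligible. The first row contains at least $(N-N_0)/M$ nonzero entries. By (10), if $N_0<N$,

$$E\ge\epsilon_*Q^{2[(N-N_0)/M-1]} .$$

It follows that $\langle N-N_0\rangle_q=O(\ln V)$ at every temperature. A fixed deformation condenses the gas completely, and this is why we scale $Q$ with the volume.

Equation (2) is contained in our result as a limit. Following Ref. [7], replace $\hat H$ in (12) by $\Lambda(1-q'^{\,\beta\hat H})/(1-q')$ with $0<q'<1$, and choose $\Lambda$ to cancel the constant term in the bracket. Then

$$P\propto e^{-\beta'\hat H},\qquad\beta'=\frac{\beta q|\ln q'|}{1-q}.$$

The theorem applies to this Gibbs state at $\beta'$, so $T_c$ acquires the further factor $(1-q)/(q|\ln q'|)$. Setting $q'=q$ and letting $\gamma\to0$ in (3) recovers (2). The earlier shift is a change of temperature scale, and it multiplies the effect found here.

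## IV. Conclusions

We have solved a nonextensive Bose gas in which the commutation relations between all momenta are covariant under one quantum group. The index $q$ may take any value in $(0,1]$, independently of $Q$. The spectrum is given by (10), and the particle distribution by (13).

The critical temperature lies within the bounds (3), so $T_c/T_c^{BE}$ is of order $x^{-2/3}e^x$ for large $x$. It does not depend on $q$, so the enhancement is due to the quantum group alone.

A rest energy, which has no effect on the ordinary gas at fixed $N$, leaves exactly $1/M$ of the condensate at zero momentum. This fragmentation is among momentum levels, whereas the familiar fragmentation of spinor gases is among internal states of one orbital [15].

Our proof uses $Q>1$ and the ordering of momenta by decreasing energy, which together make the energy a convex function of the profiles $t_i$. Other orderings, and the case $Q<1$, define different hamiltonians that we have not treated.
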